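\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\nats}{\mathbb{N}}
\newcommand{\tm}{\mathcal{M}}
\newcommand{\enc}[1]{\langle #1\rangle}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Not Every Context-Free Code Has a Context-Free Completion,\\ but Every Thin One Does}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the completion problem for context-free codes, that is, the question whether a uniquely decipherable context-free set of words is contained in a maximal code that is again context-free. For regular codes, Ehrenfeucht and Rozenberg gave a positive answer in 1986.

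We prove that the answer for context-free codes is negative. Over every alphabet with at least two letters, there is a code recognised by a deterministic one-turn pushdown automaton that is contained in no recursively enumerable maximal code. Every maximal code containing it computes the halting problem, which is the worst possible.

We then show that every \emph{thin} context-free code is contained in a maximal context-free code, and that determinism, unambiguity and linearity can be preserved. Unlike in the regular case, the maximal code cannot always be chosen thin.

Finally, maximality of context-free codes is $\Pi^0_2$-complete, and the existence of a context-free completion is $\Sigma^0_3$-complete.
\end{abstract}

\section{Introduction}

A code is a set of words whose concatenations can be deciphered in only one way. It is maximal if no word can be added to it without losing this property. By Zorn's lemma, every code is contained in a maximal code, called a \emph{completion}, but this argument does not say how complicated a completion has to be. The \emph{completion problem} for a family of codes asks whether each of its members has a completion in the same family. It is one of the classical problems of the theory of codes~\cite{BL96,BPR10}.

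The answer depends on the family. Markov~\cite{Mar67} and Restivo~\cite{Res77} found finite codes without finite completions, while Ehrenfeucht and Rozenberg~\cite{ER86} proved that every regular code has a regular completion. Their construction applies to every \emph{thin} code, that is, whenever some word is not a factor of any codeword. If such a code $X$ is not maximal, then there is an unbordered word $y$ that is not a factor of any word in $X^*$, and
\begin{equation}\label{eq:ER}
X \cup y(Uy)^*, \qquad\text{where } U=\Sigma^*\setminus (X^*\cup \Sigma^*y\Sigma^*),
\end{equation}
is a thin completion of $X$.

This method meets two obstacles at the next level of the Chomsky hierarchy. First, \eqref{eq:ER} involves the complement of $X^*$, and context-free languages are not closed under complementation. Second, context-free codes may be \emph{dense}, i.e.\ not thin, and then there is no word~$y$ to start from.

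Here, we settle the completion problem for context-free codes. The general answer is negative, and context-freeness is not the only thing that is lost: we construct a deterministic linear context-free code none of whose completions is recursively enumerable. In particular, none is context-free, context-sensitive or recursive. Each of them computes the halting problem, and we observe that no context-free code needs a stronger oracle.

We then consider thin codes, for which the answer is positive: every thin context-free code has a context-free completion. The same holds for deterministic, unambiguous and linear codes. However, this cannot be achieved by any variant of \eqref{eq:ER} that preserves thinness, as there is a thin context-free code all of whose context-free completions are dense.

All three results come from one construction. The set \eqref{eq:ER} prevents a word $z$ from being added by containing a longer codeword that could be deciphered in a second way if $z$ were available. Such a codeword must be present only for suitable $z$, which a pushdown automaton is unable to recognise. We therefore equip the long codeword with a computation that certifies the suitability of~$z$. Membership of the long word in the code checks one half of the steps of this computation, and the second deciphering checks the other half. The computation has to reason about the very code of which it is a part, which we arrange with Kleene's recursion theorem.

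\paragraph{Structure of the paper}
Section~\ref{sec:prelim} fixes notation and recalls the results we use. The construction is presented in Section~\ref{sec:seals}. We apply it to arbitrary context-free codes in Section~\ref{sec:uncomputable} and to thin ones in Section~\ref{sec:thin}. Section~\ref{sec:decision} determines the complexity of two decision problems, and Section~\ref{sec:conclusion} lists open questions.

\paragraph{Related work}
The closest earlier result is the theorem of Ehrenfeucht and Rozenberg~\cite{ER86}, from which we take the use of an unbordered missing factor as a marker. Later work has mostly concerned finite or regular codes with additional properties, among them codes with finite deciphering delay~\cite{BWZ90}, bifix codes~\cite{ZS95}, comma-free codes~\cite{Lam04}, codes invariant under an automorphism or anti-automorphism~\cite{NS18}, and independence properties described by transducers~\cite{KM15}. Bruy\`ere and Latteux~\cite{BL96} survey the problem. As far as we know, the context-free case has not been settled before. We treat it as an instance of the general problem, and know of no published conjecture on its answer.

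Checking a computation with two pushdown automata goes back to Hartmanis~\cite{Har67}, and the nested layout that needs only one turn is due to Baker and Book~\cite{BB74}. Our uncomputability result has a counterpart in algebra, where all maximal ideals of a computable ring may compute the halting problem~\cite{FSS83}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\Sigma$ is a finite alphabet with at least two letters. We write $\epsilon$ for the empty word, $|w|$ for the length of a word $w$, and $w^R$ for its reversal. Two words are \emph{comparable} if one is a prefix of the other. A word is \emph{$y$-free} if $y$ is not one of its factors.

A nonempty word $y$ is \emph{unbordered} if no nonempty proper prefix of $y$ is a suffix of $y$. In this case, distinct occurrences of $y$ in a word never overlap. We call the factors between consecutive occurrences the \emph{gaps} of the word. If $u_1,\dots,u_k$ are $y$-free, then they are exactly the gaps of $yu_1y\cdots u_ky$.

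\begin{rem}\label{rem:unbordered}
Every nonempty word $u$ is a prefix of an unbordered word of length at least two, namely $y=ub^{|u|}$ for a letter $b$ different from the first letter of $u$. Indeed, a suffix of $y$ that starts with the first letter of $u$ is longer than $u$ and has as many trailing $b$'s as $y$, while a proper prefix of that length has fewer.
\end{rem}

\subsection{Codes}

A set $X\subseteq\Sigma^+$ is a \emph{code} if every word has at most one factorisation into words of $X$. A code is \emph{maximal} if it is not properly contained in a code over $\Sigma$, and a \emph{completion} of $X$ is a maximal code containing $X$. A code $X$ is \emph{complete} if every word is a factor of a word in $X^*$. It is \emph{thin} if some word is not a factor of any word in $X$, and \emph{dense} otherwise.

\begin{prop}[Sch\"utzenberger, see {\cite[Theorem~2.5.16]{BPR10}}]\label{prop:schutz}
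A thin code is maximal if and only if it is complete.
\end{prop}

\subsection{Automata and computations}

A pushdown automaton is \emph{one-turn} if its stack never grows after having shrunk. We call a language \emph{deterministic linear} if it is recognised by a deterministic one-turn pushdown automaton. Such languages are linear, deterministic and unambiguous context-free. We abbreviate ``recursively enumerable'' by r.e., and call a set co-r.e.\ if its complement is r.e.

The following lemma is a version of the standard encoding of computations~\cite{Har67,BB74}. We include its proof because we need the precise form.

\begin{lem}\label{lem:certificates}
From a Turing machine $\tm$ with input alphabet $\Sigma$, one can compute an alphabet~$\Gamma$, a letter ${\dashv}\in\Gamma$, and deterministic one-turn automata for languages $V\subseteq C$ and $H\subseteq C\Sigma^*$, where $C=(\Gamma\setminus\{\dashv\})^*{\dashv}$, such that
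\begin{enumerate}
\item $\tm$ accepts $z$ if and only if $cz\in H$ for some $c\in V$, and
\item for every $c\in C$ there is at most one $z\in\Sigma^*$ with $cz\in H$, and it satisfies $|z|\le|c|$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $\tm$ is deterministic, has a single one-way infinite tape, and accepts only after an odd number of steps. Configurations are written as words in the usual way, with $q_0z$ being the initial configuration on input $z$, and $\vdash$ denotes one step. Consider words of the form
\[
c=\kappa_0^R\,\#\,\kappa_2^R\,\#\cdots\#\,\kappa_{2k}^R\diamond\kappa_{2k+1}\,\#\cdots\#\,\kappa_3\,\#\,\kappa_1\dashv,
\]
where the $\kappa_i$ are configurations and $\#,\diamond,\dashv$ are fresh letters. Let $V$ contain $c$ if $\kappa_{2i}\vdash\kappa_{2i+1}$ for $0\le i\le k$ and $\kappa_{2k+1}$ is accepting. Let $H$ contain $cz$ if $\kappa_{2i-1}\vdash\kappa_{2i}$ for $1\le i\le k$ and $\kappa_0=q_0z$. Both items are then immediate.

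The two automata push the part of $c$ before $\diamond$, and afterwards pop $\kappa_{2k},\dots,\kappa_2,\kappa_0$, each from left to right. Successive configurations differ only in a bounded window around the state, so a step can be checked deterministically by reading one configuration while popping the other. The automaton for $V$ starts popping right after $\diamond$. The automaton for $H$ first reads $\kappa_{2k+1}$ without popping, and is thus left with $\kappa_0$ to compare with $z$.
\end{proof}

\section{Seals}\label{sec:seals}

In this section, we show how to extend a code by a simple set of words that, on its own, rules out all further extensions.

\begin{defi}
A \emph{seal} for a code $X$ is a set $N\subseteq\Sigma^+\setminus X$ such that $X\cup N$ is a code and every code containing $N$ is a subset of $(X\cup N)^*$.
\end{defi}

If $N$ is a seal for $X$, then $X\cup N$ is maximal: an additional word of a larger code would be a product of at least two of its other words. The definition also constrains codes that contain $N$ but not $X$, which is essential in Section~\ref{sec:uncomputable}.

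\begin{thm}\label{thm:seal}
Let $y$ be an unbordered word of length at least two, and let $X$ be a co-r.e.\ code such that all words in $X^*$ are $y$-free. Then $X$ has a deterministic linear seal $N\subseteq y\Sigma^*y$. Furthermore:
\begin{enumerate}
\item An automaton for $N$ can be computed from $y$ and a machine accepting $\Sigma^*\setminus X$.
\item Given $w\in(X\cup N)^*$, one can compute the unique decomposition $w=u_0x_1u_1\cdots x_ku_k$ with all $u_i\in X^*$ and all $x_i\in N$.
\end{enumerate}
\end{thm}

We fix such $X$ and $y$ for the rest of the section, and let $a$ be the first letter of $y$. As $y$ is unbordered, its last letter is not $a$. Hence, the words $a^i$ are $y$-free, and the words $a^iy$ with $i\ge0$ are pairwise incomparable.

\subsection{The construction}

Let $\tm$ be a Turing machine, to be chosen later, and let $\Gamma,C,V,H$ be given by Lemma~\ref{lem:certificates}. Number the letters of $\Gamma$ as $\gamma_2,\dots,\gamma_m$. We use the words
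\begin{align*}
s&=y\,a\,y,\\
\enc{c}&=y\,a^{i_1}\,y\,a^{i_2}\,y\cdots a^{i_k}\,y &&\text{for } c=\gamma_{i_1}\gamma_{i_2}\cdots\gamma_{i_k}\in C,\\
t_n&=y\,a^n\,y &&\text{for } n>m.
\end{align*}
These words are pairwise incomparable, as the three kinds differ in their first gap and distinct words of $C$ are incomparable. Now, we define
\[
N(\tm)=\{s\}\;\cup\;\{t_n\mid n>m\}\;\cup\;\{\enc{c}\mid c\in V\}\;\cup\;\{s\,\enc{c}\,z\,s\mid c\in C,\ z\in\Sigma^*,\ cz\in H\}.
\]
We call the words of the last set \emph{traps}. Every word in $N(\tm)$ begins with $ya^iy$ for some $i\ge1$ and ends with $y$.

Intuitively, a trap $s\enc{c}zs$ can be deciphered as a single codeword, and it can also be deciphered as $s\cdot\enc{c}\cdot z\cdot s$ if $c\in V$ and $z$ is a product of codewords. Thus, $N(\tm)$ forbids every word accepted by $\tm$ from being such a product. Traps with $c\notin V$ are harmless, since $\enc{c}$ is then not a codeword.

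\begin{lem}\label{lem:shape}
The language $N(\tm)$ is deterministic linear, and an automaton for it can be computed from $\tm$ and $y$. If $x,x'\in N(\tm)$ and $x$ is a proper prefix of $x'$, then $x=s$ and $x'$ is a trap.
\end{lem}

\begin{proof}
A bounded prefix of the input tells the automaton whether to expect $s$, some $t_n$, some $\enc{c}$, or a trap. It decodes $\enc{c}$ in its finite control and simulates the automaton for $V$ or for $H$. No word of $H$ is a proper prefix of another one, so in the case of a trap it can start checking for the final $s$ as soon as the automaton for $H$ accepts.

If two traps $s\enc{c}zs$ and $s\enc{c'}z's$ are comparable, then $c=c'$, and so $z=z'$ by Lemma~\ref{lem:certificates}. The words of $N(\tm)$ that are not traps are pairwise incomparable, and only $s$ among them is comparable with a trap.
\end{proof}

\begin{lem}\label{lem:occurrences}
In every factorisation of a word over $X\cup N(\tm)$, each occurrence of $y$ lies inside a single factor, and this factor belongs to $N(\tm)$.
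\end{lem}

\begin{proof}
All words in $X^*$ are $y$-free, so each occurrence meets a factor $x\in N(\tm)$. If it did not lie inside $x$, then it would overlap the occurrence of $y$ at the beginning or at the end of $x$.
\end{proof}

It remains to choose $\tm$. We let it accept the words that can safely be forbidden.

\begin{lem}\label{lem:fixpoint}
From $y$ and a machine accepting $\Sigma^*\setminus X$, one can compute a machine $\tm$ whose language is
\[
B(\tm)=\{z\in\Sigma^*\mid zs\text{ is not a prefix of any word in }(X\cup N(\tm))^*\}.
\]
\end{lem}

\begin{proof}
Let $\tm$ be arbitrary for the moment. As $zs$ ends with $y$, Lemma~\ref{lem:occurrences} shows that $z\notin B(\tm)$ if and only if $zs=x_1\cdots x_kp$ with all $x_i\in X\cup N(\tm)$ and with $p$ a prefix of a word in $N(\tm)$. There are finitely many ways to cut $zs$ into pieces. Membership in $N(\tm)$ and in its set of prefixes is decidable, and membership in $X$ is co-r.e. Hence, $B(\tm)$ is r.e., and a machine accepting it can be computed from $\tm$ and the given data. Kleene's recursion theorem (see, e.g.~\cite{Soa87}) effectively provides a machine $\tm$ that accepts $B(\tm)$.
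\end{proof}

\subsection{Correctness}

From now on, $\tm$ is the machine of Lemma~\ref{lem:fixpoint}, and we write $N=N(\tm)$, $B=B(\tm)$ and $M=(X\cup N)^*$. We first show that the traps create no ambiguity in $X\cup N$.

\begin{lem}\label{lem:greedy}
Let $w\in M$ begin with $y$. In every factorisation of $w$ over $X\cup N$, the first factor is the longest prefix of $w$ that belongs to $N$.
\end{lem}

\begin{proof}
The first factor belongs to $N$ by Lemma~\ref{lem:occurrences}. Suppose that $w$ has a longer prefix in $N$. By Lemma~\ref{lem:shape}, the first factor is $s$ and the longer prefix is a trap $s\enc{c}zs$, where $cz\in H$.

The second factor starts where $\enc{c}$ starts. So it belongs to $N$, again by Lemma~\ref{lem:occurrences}, and it is comparable with $\enc{c}$. Therefore, it is equal to $\enc{c}$, which implies $c\in V$. By Lemma~\ref{lem:certificates}, the machine $\tm$ accepts $z$, i.e.\ $z\in B$. However, the remaining factors form a word of $M$ with prefix $zs$, contradicting the definition of $B$.
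\end{proof}

Next, we show that there are enough traps. A word $z\notin M$ need not be in $B$, since it may end in the middle of a codeword. Appending a sufficiently long $t_n$ removes this possibility.

\begin{lem}\label{lem:trapping}
For every $z\notin M$, there are $n>m$ and $c\in V$ such that $s\,\enc{c}\,z\,t_n\,s\in N$.
\end{lem}

\begin{proof}
Let $n>\max(m,|z|+|y|)$. By Lemma~\ref{lem:certificates}, it suffices to prove $zt_n\in B$. Suppose instead that $zt_ns$ is a prefix of some $w\in M$, and fix a factorisation of $w$ over $X\cup N$.

Let $o_1$ and $o_2$ be the two occurrences of $y$ in the displayed $t_n$. They are consecutive occurrences in $w$, with gap $a^n$. By Lemma~\ref{lem:occurrences}, $o_1$ lies inside a factor $x\in N$. As $z\notin M$, this factor does not start with $o_1$. We distinguish two cases.
\begin{itemize}
\item Assume that $x$ ends with $o_1$. Then $o_2$ lies inside a later factor $x'\in N$. Since $x'$ starts with an occurrence of $y$, it starts with $o_2$. Now, $x'$ begins with $ya^iy$ for some $i\ge1$, whereas the suffix of $w$ starting with $o_2$ begins with $ys$, and hence with $yy$. This is impossible, as $a^iy$ and $y$ are incomparable.

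\item Assume that $x$ does not end with $o_1$. Since $x$ ends with an occurrence of $y$, it also contains $o_2$. So $x$ has a gap of length $n>m$ that is not its first gap. Only traps have this property, say $x=s\enc{c}z's$. All gaps of $s\enc{c}$ and of $s$ have length at most $m$, so the gap between $o_1$ and $o_2$ lies inside $z'$. In particular, the prefix $s\enc{c}$ of $x$ ends no later than $o_1$. Using Lemma~\ref{lem:certificates}, we obtain
\[
n\le|z'|\le|c|\le|\enc{c}|\le|z|+|y|,
\]
which contradicts the choice of $n$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:seal}]
The set $N$ is disjoint from $X$, as its words contain $y$. By Lemmas~\ref{lem:shape} and~\ref{lem:fixpoint}, it is deterministic linear and an automaton for it can be computed as claimed.

Consider a factorisation of $w\in M$ over $X\cup N$. If $w$ is $y$-free, then all factors belong to $X$. Otherwise, by Lemma~\ref{lem:occurrences}, the first factor from $N$ starts at the first occurrence of $y$. By Lemma~\ref{lem:greedy}, it is the longest word of $N$ that starts there. Repeating this argument shows that the decomposition $w=u_0x_1u_1\cdots x_ku_k$ is determined by $w$ and can be computed. As $X$ is a code, so is $X\cup N$.

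Finally, let $Y\supseteq N$ be a code and suppose that some $z\in Y$ is not in $M$. By Lemma~\ref{lem:trapping}, there is a word $s\enc{c}zt_ns\in N$ with $c\in V$. This word of $Y$ is the product of the five words $s,\enc{c},z,t_n,s$ of $Y$, a contradiction. Hence, $Y\subseteq M$.
\end{proof}

\section{Uncomputability}\label{sec:uncomputable}

We now prove that the completion problem for context-free codes has a negative answer.

\begin{thm}\label{thm:main}
There is a deterministic linear code over $\Sigma$ that has no r.e.\ completion. Every completion of this code computes the halting problem.
\end{thm}

The idea is to seal a code that is not r.e., and to keep only the seal. Fix two letters $a\ne b$ and the unbordered word $y=aab$, and write $p_n=ab^{n+1}$. For an r.e.\ set $K\subseteq\nats$, let
\[
X_K=\{p_n\mid n\notin K\}.
\]
This is a co-r.e.\ code. No word of $X_K^*$ contains $aa$, so all of them are $y$-free. Let $N_K$ be the seal for $X_K$ given by Theorem~\ref{thm:seal}. It is a deterministic linear code, and $X_K\cup N_K$ is one of its completions. The other completions need not contain any $p_n$, but they still reveal $K$.

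\begin{lem}\label{lem:reveal}
Let $Y$ be a completion of $N_K$. Then $K$ is Turing reducible to $Y$. If $Y$ is r.e., then $K$ is recursive.
\end{lem}

\begin{proof}
Let $Z=X_K\cup N_K$. As $N_K$ is a seal, every word of $Y$ has a unique factorisation over $Z$. We claim that
\begin{equation}\label{eq:reveal}
n\notin K\quad\Longleftrightarrow\quad p_n\text{ is a factor in the factorisation over $Z$ of some word of }Y.
\end{equation}
The implication from right to left holds because $p_n\in Z$ only if $n\notin K$.

For the converse, let $n\notin K$ and suppose that $Y\subseteq(Z\setminus\{p_n\})^*$. Then $p_n\notin Y$. In a factorisation of a word over $Y\cup\{p_n\}$, the factors $p_n$ are located exactly where the factors $p_n$ of its unique factorisation over $Z$ are located. The parts between them have a unique factorisation over $Y$. Hence, $Y\cup\{p_n\}$ is a code, contradicting the maximality of $Y$. This proves~\eqref{eq:reveal}.

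The factorisation over $Z$ of a given $w\in Y$ can be computed: take the decomposition from Theorem~\ref{thm:seal} and cut each $u_i$ in front of every $a$. So, by~\eqref{eq:reveal}, every enumeration of $Y$ effectively yields an enumeration of $\nats\setminus K$. As $K$ is r.e., both statements follow.
\end{proof}

Theorem~\ref{thm:main} is the special case of Lemma~\ref{lem:reveal} in which $K$ is the halting problem. More generally, $X_K\cup N_K$ is Turing equivalent to $K$, so every r.e.\ Turing degree is the least degree of a completion of some deterministic linear code.

\begin{rem}
Theorem~\ref{thm:main} is optimal, as every r.e.\ code has a completion that is computable from the halting problem. Go through $\Sigma^+$ in length-lexicographic order, and add each word for which the resulting set is still a code. Each of these tests is co-r.e., and the final set is a maximal code.
\end{rem}

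\section{Thin Codes}\label{sec:thin}

The code of Theorem~\ref{thm:main} is necessarily dense. We show that thin context-free codes do have context-free completions, although not always thin ones.

\subsection{Context-free completions}

\begin{thm}\label{thm:thin}
Every thin context-free code $X$ has a context-free completion. If $X$ is linear, unambiguous or deterministic, then the completion can be chosen to have the same property.
\end{thm}

\begin{proof}
If $X$ is maximal, there is nothing to show. Otherwise, by Proposition~\ref{prop:schutz}, some word $u$ is not a factor of any word in $X^*$. Extend $u$ to an unbordered word $y$ as in Remark~\ref{rem:unbordered}. As $X$ is recursive, Theorem~\ref{thm:seal} provides a deterministic linear seal $N\subseteq y\Sigma^*y$, and $X\cup N$ is a context-free completion of $X$.

Linear languages are closed under union, and unambiguous ones under disjoint union. For determinism, note that all words of $N$ begin with $y$ and no word of $X$ does. Thus, a deterministic automaton can keep the first $|y|$ letters in its finite control, handle inputs of length at most $|y|$ by a table, and then continue as the automaton for $N$ or for $X$.
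\end{proof}

The proof shows that the completion can be computed from a grammar for $X$ and a word $u$ witnessing that $X$ is not complete.

\subsection{Thin completions}

The completion \eqref{eq:ER} is thin, while the traps of a seal contain arbitrary words. This difference cannot be avoided.

\begin{thm}\label{thm:nothin}
There is a thin context-free code over $\Sigma$ that has no thin context-free completion.
\end{thm}

We split the proof into two lemmas and a final counting argument. For $i,j,l\ge1$, let $p(i,j,l)=ab^iab^jab^l$. We call a triple \emph{constant} if its three entries are equal.

\begin{lem}\label{lem:thincode}
There is a thin context-free code $X$ such that, for every code $Y\supseteq X$, we have $p(i,j,l)\in Y^*$ if and only if $(i,j,l)$ is not constant.
\end{lem}

\begin{proof}
The set of all words $p(i,j,l)$ is a code. Its subset $X_0$, given by the triples that are not constant, is context-free. For $y=aab$, all words in $X_0^*$ are $y$-free. Let $N$ be the seal for $X_0$ constructed in Section~\ref{sec:seals}, and define
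\[
X=X_0\cup(N\setminus\Sigma^*y^3\Sigma^*).
\]
This is a context-free code, and it is thin as none of its words contains $y^3$. The implication from right to left is clear from $X_0\subseteq X$.

Now, let $z=p(i,i,i)$. This word is $y$-free and not in $X_0^*$, so it is not in $(X_0\cup N)^*$. Lemma~\ref{lem:trapping} yields a trap $g=s\enc{c}zt_ns\in N$ with $c\in V$. The gaps of $g$ are, in this order, $a$, $\epsilon$, the nonempty gaps of $\enc{c}$, $z$, $a^n$, $\epsilon$ and $a$. No two consecutive gaps are empty, so $g$ does not contain $y^3$. Hence, $g$, $s$, $\enc{c}$ and $t_n$ all belong to $X$. If $z$ were in $Y^*$, then $g$ would have two factorisations over $Y$.
\end{proof}

The second lemma is a form of the classical fact that a thin maximal code has a finite group associated with it~\cite[Chapter~9]{BPR10}. We give a direct proof.

\begin{lem}\label{lem:group}
Let $Y$ be a thin maximal code. There are $f,f'\in Y^*$ and $k\ge1$ such that $(fwf')^k\in Y^*$ for every $w\in\Sigma^*$.
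\end{lem}

\begin{proof}
By Proposition~\ref{prop:schutz}, $Y$ is complete. As it is also thin, some $x\in Y^*$ is not a factor of any word of $Y$. For $0\le i\le|x|$, write $x=x_ix_i'$ with $|x_i|=i$. For $v\in\Sigma^*$, define the relation
\[
\rho(v)=\{(i,j)\mid x_i'\,v\,x_j\in Y^*\}.
\]
Note that $(0,0)\in\rho(v)$ if and only if $xv\in Y^*$.

A factorisation over $Y$ has a cut inside, or at an end of, every occurrence of $x$. Hence, $\rho(vxv')$ is the composition $\rho(v)\rho(v')$, and $S=\{\rho(v)\mid v\in\Sigma^*\}$ is a finite semigroup. Pick $v_0$ such that $\rho(v_0)$ lies in the minimal ideal of $S$. By completeness, $v_1=\alpha xv_0x\beta\in Y^*$ for some words $\alpha$ and $\beta$. Then $\rho(v_1)=\rho(\alpha)\rho(v_0)\rho(\beta)$ lies in the minimal ideal as well. Its idempotent power is $e=\rho(v)$ for a word $v=v_1xv_1\cdots xv_1\in Y^*$, so $(0,0)\in e$.

As $e$ is an idempotent of the minimal ideal of a finite semigroup, $eSe$ is a finite group with identity $e$. Let $k$ be its order. For every $w$, we obtain
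\[
(0,0)\in e=(e\rho(w)e)^k=\rho(vxwxv)^k,
\]
which means that $(xvxwxv)^k\in Y^*$. So we can take $f=xvx$ and $f'=xv$.
\end{proof}

We also use a theorem of Ginsburg and Spanier~\cite[Theorem~5.4.2]{Gin66}: if $d_1,\dots,d_r$ are distinct letters and $\{d_1^{n_1}\cdots d_r^{n_r}\mid(n_1,\dots,n_r)\in D\}$ is context-free, then $D$ is a finite union of linear sets $\pi_0+\nats\pi_1+\dots+\nats\pi_q\subseteq\nats^r$ in which each of the periods $\pi_1,\dots,\pi_q$ has at most two nonzero coordinates.

\begin{proof}[Proof of Theorem~\ref{thm:nothin}]
Let $X$ be the code of Lemma~\ref{lem:thincode}, and suppose that $Y$ is a thin context-free completion of $X$. Take $f,f'$ and $k$ from Lemma~\ref{lem:group}. We view a vector of $3k$ positive integers as a sequence $\tau=(\tau_1,\dots,\tau_k)$ of triples, and put
\[
W(\tau)=f\,p(\tau_1)\,f'\;f\,p(\tau_2)\,f'\cdots f\,p(\tau_k)\,f'.
\]
Let $D$ be the set of all $\tau$ such that $W(\tau)$ has a factorisation over $Y$ that lacks a cut at one of the two ends of the displayed $p(\tau_1)$. This set has two properties.
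\begin{itemize}
\item It contains $(n,n,\dots,n)$ for every $n\ge1$. Indeed, $(f\,p(n,n,n)\,f')^k\in Y^*$ by Lemma~\ref{lem:group}, while $p(n,n,n)\notin Y^*$ by Lemma~\ref{lem:thincode}.
\item Every $\tau\in D$ has a constant triple. Otherwise, $f$, $f'$ and all $p(\tau_i)$ are in $Y^*$, and the unique factorisation of $W(\tau)$ has cuts at both ends of $p(\tau_1)$.
\end{itemize}

The language $\{d_1^{n_1}\cdots d_{3k}^{n_{3k}}\mid(n_1,\dots,n_{3k})\in D\}$ is context-free, as it is the image of $(Y\$)^*$, for a fresh letter $\$$, under a rational transduction. The transducer guesses a decomposition of the form $W(\tau)$ of its input without the letters $\$$, checks that one of the two cuts is missing, and outputs $d_i$ for each $b$ in the $i^{\text{th}}$ of the $3k$ blocks.

Hence, $D$ is a finite union of linear sets as above. One of them, say $\pi_0+\nats\pi_1+\dots+\nats\pi_q$, contains infinitely many vectors $(n,\dots,n)$. So, for each $i\le k$, some period is nonzero on the $i^{\text{th}}$ triple. It has at most two nonzero coordinates, and is therefore not constant on that triple. Consequently, the vectors $\lambda\in\nats^q$ for which the $i^{\text{th}}$ triple of $\pi_0+\sum_j\lambda_j\pi_j$ is constant lie in a proper affine subspace of $\mathbb{Q}^q$. Finitely many proper affine subspaces do not cover $\nats^q$. Thus, $D$ contains a vector without a constant triple, contradicting the second property.
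\end{proof}

\section{Decision Problems}\label{sec:decision}

As the codes $N_K$ are obtained effectively from $K$, they also determine the complexity of two natural questions. In both, the input is promised to be a code.

\begin{thm}
For codes given by context-free grammars,
\begin{enumerate}
\item maximality is $\Pi^0_2$-complete, and
\item the existence of a context-free completion is $\Sigma^0_3$-complete.
\end{enumerate}
Both lower bounds hold for deterministic linear codes.
\end{thm}

\begin{proof}
Being a code is a $\Pi^0_1$ property of a grammar. A code $X$ is maximal if, for every nonempty word $z$, either $z\in X$ or $X\cup\{z\}$ is not a code, which is a $\Pi^0_2$ condition. It has a context-free completion if there exists a grammar whose language contains $X$ and is a maximal code, which is a $\Sigma^0_3$ condition.

The code $N_K$ is maximal if and only if $X_K$ is empty, i.e.\ if and only if $K=\nats$. This property of an r.e.\ set is $\Pi^0_2$-complete~\cite[Chapter~IV]{Soa87}.

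For the second lower bound, we use a theorem of Rogers~\cite[Chapter~IV]{Soa87}: for every $\Sigma^0_3$ set $A$, one can compute from $e$ an index of an r.e.\ set $K$ that is cofinite if $e\in A$ and Turing complete otherwise. In the first case, $X_K$ is finite and $X_K\cup N_K$ is a context-free completion of $N_K$. In the second case, $N_K$ has no such completion by Lemma~\ref{lem:reveal}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have determined how much of the theorem of Ehrenfeucht and Rozenberg survives for context-free codes. Thin context-free codes have context-free completions, but one may have to give up thinness to obtain them. Without thinness, even a deterministic linear code may have only completions that compute the halting problem.

Several questions remain open.
\begin{itemize}
\item The code of Theorem~\ref{thm:main} is not a prefix code, because $s$ is a prefix of every trap. Is every context-free prefix code contained in a recursive maximal code?
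\item The code of Theorem~\ref{thm:nothin} is not deterministic. Does every thin deterministic context-free code have a thin context-free completion?
\item Our traps use the stack to copy a word. Does every thin one-counter code have a one-counter completion?
\end{itemize}

\end{document}
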